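\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\JJ}{\mathcal J}
\newcommand{\TT}{\mathcal T}

\title{Characterising game-perfect graphs when Alice may pass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the vertex colouring game, Alice tries to complete a proper colouring of a graph and Bob tries to stop her. A graph is game-perfect if Alice wins on each induced subgraph $H$ with $\omega(H)$ colours. These graphs have been characterised for four of the six variants of the game. We treat the other two, in which Alice may pass. For the game $g_{B,A}$, where Bob starts, we determine all forbidden induced subgraphs: the odd antiholes and fifteen explicit graphs. One of them has 13 vertices and disproves a conjecture of Andres and Lock. For the game $g_{A,A}$, where Alice starts, we prove that only finitely many minimal forbidden induced subgraphs are not odd antiholes. Both classes can therefore be recognised in polynomial time.
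\end{abstract}

\section{Introduction}
\subsection{The vertex colouring games}
The game of \citet{bodlaender} is played on a finite simple graph with $k$ colours. Alice and Bob move alternately, each time colouring one more vertex and keeping the colouring proper. Alice wins if all vertices get coloured, and Bob wins otherwise. In the game $g_X$, player $X\in\{A,B\}$ starts and nobody may pass. In the game $g_{X,Y}$, player $X$ starts and player $Y$ may pass on any turn. For each of these six games $g$, a graph is \emph{$g$-perfect} if Alice wins $g$ on every induced subgraph $H$ with $\omega(H)$ colours.

\subsection{Motivation}
Game-perfect graphs were defined by \citet{andres09}. They are perfect, and it is natural to look for analogues of the Strong Perfect Graph Theorem. \citet{andres12} found them for $g_A$, $g_{A,B}$ and $g_{B,B}$. The main theorem of \citet{al} does so for $g_B$, with fifteen forbidden induced subgraphs and nine explicit classes.

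The games $g_{B,A}$ and $g_{A,A}$ have remained open. Their classes contain the $g_B$-perfect graphs and all complements of bipartite graphs, and every odd antihole is a minimal forbidden induced subgraph \citep{andres09,al}. \citet{andres09} settled the triangle-free case for $g_{A,A}$. \citet{af} settled both games for line graphs and posed the general case again. In a computer search up to ten vertices, \citet{lock} found 73 minimal forbidden graphs for $g_{A,A}$. For $g_{B,A}$ he found $\overline{C_7}$, $\overline{C_9}$ and fourteen others, which led to the following conjecture.

\begin{conj}[\citealp{al}]\label{conj}
The $g_{B,A}$-perfect graphs are those that contain, as induced subgraphs, neither an odd antihole nor one of these fourteen graphs.
\end{conj}

\subsection{Our results}
We characterise the $g_{B,A}$-perfect graphs. Let $\HH$ consist of the odd antiholes and the graphs in Table~\ref{tab}. A \emph{pendant triangle} at $x$ consists of two new adjacent vertices whose only other neighbour is $x$.

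\begin{table}[ht]
\centering
\begin{tabular}{|l|p{11.6cm}|}\hline
$H_1,H_2,H_3$ & the chair ($K_{1,3}$ with one edge subdivided), $P_5$ and $C_5$\\
$H_4,H_5$ & the split 3-star $K_2\vee 3K_1$ and the double fan $K_1\vee 2P_3$\\
$H_6$ & $K_2\vee 2K_1$ with a pendant vertex at one vertex of the $K_2$ and a pendant triangle at the other\\
$H_7$ & a triangle with pendant triangles at two of its vertices\\
$H_8,H_9$ & $2K_1\vee P_4$ and a vertex joined to one, resp.\ both, vertices of the $2K_1$\\
$H_{10},H_{11}$ & $2K_1\vee C_4$ and a vertex joined to one, resp.\ both, vertices of the $2K_1$\\
$H_{12}$ & $2K_1\vee P_4$ and a vertex joined to the first and third vertices of the $P_4$\\
$H_{13}$ & $K_1\vee C_4$ with a pendant triangle at a vertex of the $C_4$\\
$H_{14}$ & the complement of the graph formed by $C_6$ and a vertex joined to two consecutive vertices of the $C_6$\\
$H_{15}$ & $2K_2\vee 2K_3$ with a pendant vertex at each vertex of one $K_3$\\\hline
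\end{tabular}
\caption{Forbidden induced subgraphs for $g_{B,A}$-perfect graphs.}\label{tab}
\end{table}

\begin{theorem}[main result]\label{main}
The following statements about a graph $G$ are equivalent.
\begin{enumerate}[(i)]
\item $G$ is $g_{B,A}$-perfect.
\item $G$ has no induced odd antihole and no induced $H_1,\dots,H_{15}$.
\item Alice wins $g_{B,A}$ on every induced subgraph $H$ of $G$ with any number $k\ge\omega(H)$ of colours, even if Bob may delete uncoloured vertices before each of his moves.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof overview]
The implication (iii) $\Rightarrow$ (i) is trivial, and (i) $\Rightarrow$ (ii) is Theorem~\ref{bob}. The implication (ii) $\Rightarrow$ (iii) follows from Theorem~\ref{alice}. Allowing deletions makes an induction possible: if Alice can repeat Bob's first colour so that it meets every maximum clique, the game reduces to a smaller one. The structural results of Section~\ref{sec:structure} locate the situations where she cannot, and we give strategies for those.
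\end{proof}

The graphs $H_1,\dots,H_7$ are $F_1,F_2,F_6,F_5,F_9,F_{10},F_{11}$ of \citet{al}. The number of graphs in $\HH$ with at most ten vertices agrees with Lock's search, on which our proofs do not depend. The graph $H_{15}$ lies beyond its range.

\begin{corollary}\label{false}
Conjecture~\ref{conj} is false. Apart from odd antiholes, $H_{15}$ is the unique minimal $g_{B,A}$-imperfect graph with more than seven vertices.
\end{corollary}

For the last game we prove finiteness, without determining the list.

\begin{theorem}\label{aa}
Apart from odd antiholes, there are finitely many minimal $g_{A,A}$-imperfect graphs.
\end{theorem}

\begin{corollary}\label{rec}
The $g_{B,A}$-perfect graphs and the $g_{A,A}$-perfect graphs can be recognised in polynomial time.
\end{corollary}

\subsection{Organisation}
Section~\ref{sec:notation} fixes terminology. Sections~\ref{sec:bob}--\ref{sec:alice} prove Theorem~\ref{main} and Corollary~\ref{false}. Section~\ref{sec:aa} proves Theorem~\ref{aa}, and Section~\ref{sec:complexity} proves Corollary~\ref{rec}. Section~\ref{sec:further} describes what remains open.

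\section{Notation and basic classes}\label{sec:notation}
We write $\cup$ for disjoint union, $\vee$ for join, $nH$ for $n$ disjoint copies of $H$, and $\alpha(H)$ for the stability number. Vertex sets are identified with the subgraphs they induce. The words \emph{contains} and \emph{free} refer to induced subgraphs. Two sets are \emph{complete} (\emph{anticomplete}) to each other if all (no) edges between them are present. A \emph{module} is a set to which each other vertex is complete or anticomplete. A vertex is \emph{dominating} if it is adjacent to all others. The \emph{claw} is $K_{1,3}$, and the \emph{dragon} is $C_4$ with a pendant vertex. By $(v;a,b;c,d)$ we mean the chair with edges $va,vb,vc,cd$.

An $\HH$-free graph has no odd hole, so it is perfect by the Strong Perfect Graph Theorem \citep{spgt}. If it has stability number at most two, it is \emph{cobipartite}, that is, the complement of a bipartite graph. We use the absence of $H_4$ in two ways: neighbourhoods are claw-free, and the common neighbours of a stable triple form a stable set. The absence of $H_5$ makes neighbourhoods $2P_3$-free.

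An \emph{ear graph} is a graph $K_r\vee(K_p\cup K_q)$ with $p,q,r\ge1$.

\begin{lemma}[{\citealp[Section 4.1]{al}}]\label{ear}
Every connected graph with no induced $P_4$, $C_4$ or claw is complete or an ear graph.
\end{lemma}

A \emph{spider} has a \emph{body} $B$, divided into pairwise complete \emph{parts} $B_0,\dots,B_m$, and pairwise anticomplete cliques $S_1,\dots,S_m$, its \emph{legs}. Only the \emph{head} $B_0$ may be empty, and it is anticomplete to the legs. There are two kinds.
\begin{itemize}
\item In a \emph{thin} spider, at least three parts are non-empty, and $S_i$ is complete to $B_i$ and anticomplete to the other parts.
\item In a \emph{thick} spider, $m\ge3$, the body is a clique, and $S_i$ is anticomplete to $B_i$ and complete to $B_j$ for $j\ne0,i$.
\end{itemize}

\section{The forbidden induced subgraphs}\label{sec:bob}
Bob has won as soon as the partial colouring has no proper extension. The following configuration occurs several times.

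\begin{observation}\label{trap}
Let $x,x'$ be adjacent uncoloured vertices whose available colours are exactly $1,2$. Let $S,S'$ be cliques of uncoloured vertices at which $1,2$ are available. Suppose that $S$ is complete to $x$ and has no other uncoloured neighbour, and likewise for $S'$ and $x'$. Bob wins
\begin{enumerate}[(a)]
\item if $|S|\ge2$, $|S'|\ge1$ and he is to move;
\item if $|S|,|S'|\ge2$ and Alice is to move.
\end{enumerate}
\end{observation}
\begin{proof}
(a) Bob plays 1 on $S$, so that $x$ needs 2 and $x'$ needs 1. If Alice replies in $S\cup\{x\}$, he plays 1 on $S'$. Otherwise he plays 2 on $S$.

(b) If Alice plays 1 or 2 in $S\cup\{x\}$, Bob plays on $S'$ the colour that $x'$ now needs. The other side is symmetric. After any other move, (a) applies.
\end{proof}

\begin{theorem}\label{bob}
With $\omega(H)$ colours, Bob wins $g_{B,A}$ on every $H\in\HH$. Unless $H$ is one of $H_4,\dots,H_7$, he also wins $g_{A,A}$.
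\end{theorem}
\begin{proof}
A win for Bob in $g_{A,A}$ gives one in $g_{B,A}$, since Alice may begin by passing. Odd antiholes, including $H_3$, have no proper $\omega$-colouring. We next consider $g_{B,A}$ on the four exceptions.
\begin{description}
\item[$H_4$:] The stable triple must be monochromatic. Bob colours one of its vertices. After Alice's reply he can colour another differently.
\item[$H_5$:] Bob gives 1 to an end of one $P_3$, and Alice must give 1 to its other end. He then gives 2 to an end of the second $P_3$. If she gives 3 to the dominating vertex, he gives 1 to the last end. Otherwise he plays 3 on one of the paths.
\item[$H_6$:] Bob plays 3 on the $2K_1$, Alice must do the same, and Observation~\ref{trap}(a) applies.
\item[$H_7$:] Bob gives 3 to the vertex of degree two in the central triangle, and Observation~\ref{trap}(b) applies.
\end{description}
In the remaining cases Alice starts.
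\begin{description}
\item[$H_1,H_2$:] If Alice colours a vertex, Bob gives the other colour to a vertex at distance two. Otherwise he colours a leaf next to the vertex of degree three, or the middle of $P_5$. Two uncoloured leaves remain, at distance at least three. Alice cannot protect both from the wrong colour.
\item[$H_8,\dots,H_{12}$:] Let $z$ be the added vertex. The rest has a unique partition into three stable sets, all pairs, and the neighbours of $z$ lie in one pair. If Alice is the first to play in the pairs, Bob colours the mate of her vertex differently. Hence he reaches his turn with only $z$ coloured, say with 1. He plays 2 in a pair anticomplete to $z$, and Alice must complete that pair. He then plays 3 in the other such pair. Now the neighbours of $z$ need colour 1.
\item[$H_{13}$:] Let $uayb$ be the cycle, $h$ the hub and $ucc'$ the pendant triangle. The pairs $u,y$ and $a,b$ must be monochromatic, so Alice cannot start on the cycle. If she colours $c$ or $c'$, Bob repeats the colour on $y$. If she passes, he gives 1 to $a$, and she must give 1 to $b$. Otherwise she gives, say, 1 to $h$. In these last two cases Bob gives 2 to $c$, so that $u$ and $y$ need 3. If Alice colours $u$ or $c'$, he gives 2 to $y$. Otherwise he gives 3 to $c'$.
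\item[$H_{14}$:] The unique partition into three stable sets consists of a triple and two pairs. If Alice colours a vertex, Bob colours another in its class differently. Otherwise he plays as on $H_4$.
\end{description}

For $H_{15}$, write $P=2K_2$ and $Q=Y\cup U=2K_3$, where $U=\{u_1,u_2,u_3\}$ and $c_i$ is pendant at $u_i$. A proper 5-colouring has two colours on $P$, and the other three on both $Y$ and $U$. Call a colour \emph{new} if it does not occur on $P\cup Q$. Bob wins in the following situations.
\begin{enumerate}[(a)]
\item \emph{Bob is to move, exactly one vertex of $P$ is coloured, and at least three colours are new.} He plays a new colour on $P$. Two uncoloured vertices of $P$ and at least two new colours remain, so Alice cannot prevent a third colour on $P$.
\item \emph{Bob is to move, $P$ is uncoloured, and $Q$ has at least two colours and at least three uncoloured vertices, one of them in $Y$.} If $Q$ has three colours, he adds a fourth on $Y$. If it has two, he adds a third and leaves a vertex of $Y$ uncoloured. Two new colours remain. If Alice colours a vertex of $Q$ with an old colour, another one accepts a new colour, since a pendant vertex blocks at most one. If she plays outside $Q$ or passes, the vertex of $Y$ accepts one.
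\item \emph{Alice is to move, the only coloured vertices of $P\cup Q$ are some $y\in Y$ and $u_i$, with different colours, and some $c_j$ with $j\ne i$ is uncoloured or has the colour $\gamma$ of $y$.} By (b), Alice must play on $P$. Bob gives a new colour to the third vertex of $U$, so $u_j$ needs $\gamma$. Alice must play the last new colour on $P$, or Bob plays it on $Y$. He then makes sure that $c_j$ has colour $\gamma$.
\end{enumerate}
If Alice starts by passing, Bob gives 1 to $c_1$. Suppose that she plays in $P\cup Q$, either at the start or in reply to this move. If she plays on $P$, then (a) applies. If she plays on $Q$, Bob plays a new colour on the other triangle, and (c) applies with $j=2$ or $j=3$.

Otherwise we may assume that Bob is to move, $c_1$ has colour 1, and nothing else except possibly $c_2$ is coloured. He gives $u_2$ a colour other than 1, which we call 2. If Alice plays on $P$, then (a) applies. If she plays a new colour on $Q$, then (b) applies. If she passes or colours a pendant vertex, Bob plays 1 on $Y$, and (c) applies with $j=1$. Finally, if she plays 2 on $Y$, he gives 1 to $c_3$. Now 1 cannot occur on $U$. To stop Bob from playing 1 on $Y$, Alice must play it on $P$, and (a) applies.
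\end{proof}

\begin{proof}[Proof of Corollary~\ref{false}, given Theorem~\ref{main}]
It suffices to show that $H_{15}$ contains no other member of $\HH$. Its induced $P_4$s are $c_iu_iu_jc_j$ and $c_iu_ipy$ with $p\in P$, $y\in Y$. This excludes the chair and $P_5$. The graph $P\vee Q$ contains no $P_4$, $3K_1$ or $2K_1\vee C_4$, while each member of $\HH$ contains $P_4$ or $3K_1$. So a copy of another member uses some $c_i$, and must be $H_6$, $H_8$ or $H_{10}$. Deleting its only vertex of degree one leaves a subgraph of $P\vee Q$ containing $3K_1$, $P_4$ or $2K_1\vee C_4$, a contradiction.
\end{proof}

\section{The structure of $\HH$-free graphs}\label{sec:structure}
Throughout this section, $G$ is connected and $\HH$-free.

\subsection{Graphs without a dragon}
\begin{lemma}\label{nodragon}
If $G$ is dragon-free and $\alpha(G)\ge3$, then $G$ is a spider, or $G=X\vee M$ with $X$ non-empty and stable and $\alpha(M)\ge3$.
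\end{lemma}
\begin{proof}
Take a maximum stable set $I$, and call $T(v)=N[v]\cap I$ the \emph{trace} of $v$. Traces are non-empty, and the vertices with trace $\{i\}$ form a clique $S_i$. Let $t$ be the largest size of a trace. We may assume $t\ge2$. Otherwise, take an edge from some $v\in S_i$ to another $S_j$ and replace $i$ by $v$ in $I$. We use two facts.
\begin{enumerate}[(T1)]
\item If non-adjacent vertices have distinct intersecting traces, these have sizes one and two. Indeed, incomparable traces give a $P_5$, and other nested traces give a dragon or a chair.
\item If adjacent vertices have incomparable traces, each trace has exactly one element outside the other. Otherwise there is a chair.
\end{enumerate}
If $t=|I|$, the vertices with trace $I$ form a stable set $X$, complete to the rest by (T1). So let $t<|I|$, and call traces of size $t$ \emph{full}. Each full trace $T=T(x)$ has the following properties.
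\begin{enumerate}[(a)]
\item If $T(w)$ meets $T$ and is not contained in it, then $w$ is adjacent to $x$, and $T(w)$ is full and shares $t-1$ elements with $T$. This follows from (T1) and (T2).
\item There is no edge $vw$ with $T(v)\subseteq T$ and $T(w)\cap T=\emptyset$. Otherwise (T2) gives $T(v)=\{i\}$, $T(w)=\{j\}$ and $wx\notin E(G)$. Then $jwvix$ or $jwvxi'$ is a $P_5$, where $i'\in T\setminus\{i\}$.
\item Two full traces that meet $T$ meet each other. Otherwise $t=2$, their vertices $x',x''$ are non-adjacent by (T2), and $x'xx''$ extends to a $P_5$ with ends in $I$.
\end{enumerate}
Let $\TT$ be the family of full traces meeting a fixed one. By (a) and (c), every trace lies in a member of $\TT$ or is disjoint from all members. By (b) and connectivity, the second case does not occur. Thus $\TT$ consists of all full traces and covers $I$. It has at least two members, and any two share $t-1$ elements. Hence $t\le3$ by $H_4$. The vertices with full trace form a clique $K$. Indeed, non-adjacent $x,x'\in K$ have the same trace by (a), and then any $w\in K$ with another trace gives a dragon on $x,x',w$ and $T(x)\mathbin{\triangle}T(w)$.

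Put $J=\bigcap\TT$. As the members pairwise share $t-1$ elements, either
\[
\TT=\{J\cup\{i\}:i\in I\setminus J\},\qquad\text{or}\qquad \TT=\{I\setminus\{i\}:i\in I\setminus J\}\text{ with }|\TT|\ge3.
\]
By (a), a trace that is not full is a singleton or a subset of $J$. Let $M$ be the set of vertices with trace in $J$, and let $i\in I\setminus J$. By (b), all neighbours of $S_i$ lie in $K$ and have $i$ in their trace. Each such $x\in K$ is adjacent to each $s\in S_i$. Otherwise $sixwj$ is a $P_5$, where $w\in K$, $i\notin T(w)$ and $j\in T(w)\setminus T(x)$.

If $t=3$, then $M$ is complete to $K$ by (T1). If $|J|\le1$, then $M$ is a clique, which is empty when $J$ is. So $G$ is a spider with head $M$, except possibly when $t=2$ and $|J|=1$. In that case each $v\in M$ is complete or anticomplete to $K$. Otherwise $v$ distinguishes some $x,w\in K$ with different traces, giving a chair $(x;v,i;w,j)$. The vertices of $M$ anticomplete to $K$, if any, form one more leg of a thin spider.
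\end{proof}

\subsection{The dragon decomposition}
\begin{lemma}\label{dragon}
Suppose that $G$ contains a dragon and is not a thin spider. Then there are disjoint non-empty sets $C,U,A,Y$, of which consecutive ones are complete and the others anticomplete to each other, with the following properties. The sets $C,Y$ are cliques and $U$ is stable. The set $A$ is not a clique, and is a disjoint union of cliques and at most one ear graph. Moreover, one of four cases holds.
\begin{enumerate}[(D1)]
\item There are no other vertices.
\item $U=\{u\}$ and $\alpha(A)=2$. The other vertices form a non-empty stable set $U'$, complete to $C\cup A\cup Y$ and anticomplete to $u$.
\end{enumerate}
In the other two cases, $U=\{u\}$ and $A=A_0\vee(A_a\cup A_b)$ for cliques $A_0,A_a,A_b$, the last two non-empty. There is a further clique $W=W_a\cup W_b$ with $W_b\ne\emptyset$. Each vertex of $W_a$ has exactly $A_a$ as its set of non-neighbours, and likewise for $W_b$ and $A_b$.
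\begin{enumerate}[(D1)]\setcounter{enumi}{2}
\item The remaining set $U'$ has at most one vertex, whose only non-neighbour is $u$.
\item $W=\{w\}$. The remaining vertices form a non-empty clique $R$, complete to $A\cup\{u,w\}$ and anticomplete to $C\cup Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a dragon with cycle $uayb$ and pendant vertex $c$ at $u$, and let $v$ be another vertex.

Suppose that $v$ is adjacent to $a$ but not $b$. If it is not adjacent to $c$, the chairs $(u;b,c;a,v)$ and $(u;c,v;b,y)$ force it to be adjacent to $u$ and $y$. If it is adjacent to $c$, the path $cvayb$ and the cycle $cvybu$ force the same. Next let $v$ be adjacent to $a$ and $b$. Then it is not adjacent to both $c$ and $u$, by $H_4$. It has a neighbour among $c,u,y$, by the chair $(a;v,y;u,c)$. Finally let $v$ be adjacent to neither $a$ nor $b$. Then it is not adjacent to both $c$ and $y$, by the chair $(y;a,b;v,c)$. It cannot have exactly one neighbour among $c,u,y$, as this gives a $P_5$ or a chair.

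We can therefore classify the vertices by their neighbours in the dragon:
\[
\begin{array}{c|c|c|c|c|c|c|c|c}
C&U&A&Y&U'&R&W_a&W_b&Z\\\hline
c,u&c,a,b&u,y,\text{ possibly }a,b&a,b,y&c,a,b,y&u,a,b&\text{all but }a&\text{all but }b&\text{none}
\end{array}
\]
We also put $c\in C$, $u\in U$, $a,b\in A$, $y\in Y$, and $W=W_a\cup W_b$.

\emph{The sets $C$ and $Y$ are clique modules.} A non-edge in either gives a chair. Suppose that $v\notin C$ is adjacent to $c$ but not to $c'\in C$; the opposite case is symmetric. Compare the table with that of the dragon using $c'$. Either $v\in U'$, giving the chair $(v;a,b;c,c')$, or, say, $v\in W_b$, giving the path $c'cvyb$. Similarly, a vertex $v\notin Y$ adjacent to $y$ but not to $y'\in Y$ lies in $U'$ or $A$. This gives the path $y'yvcu$ or $y'yvuc$.

\emph{The set $A$ is complete to $U\cup U'\cup R$.} A non-edge from $a'\in A$ to $v\in U\cup U'$ makes $vcua'y$ a $P_5$ or $C_5$. A non-edge to $r\in R$ gives $(u;c,r;a',y)$.

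\emph{The set $R$ is complete to $U\cup U'\cup W$.} A non-edge from $r\in R$ to a vertex $v$ of $U$, $U'$ or $W_b$ gives $(a;r,y;v,c)$, the path $rucvy$ or the path $cvybr$, respectively.

\emph{All neighbours of $Z$ lie in $R$.} An edge from $z\in Z$ to a vertex $v$ of $U$, $U'$, $A$ or $W_b$ gives $(v;z,c;a,y)$, $(v;z,y;c,u)$, $(v;z,y;u,c)$ or $(v;z,c;y,b)$. In particular, $Z$ is empty if $R$ is.

The set $U\cup U'$ is stable by $H_4$. The set $A$ contains no $P_4$ or $C_4$, by $H_8$ and $H_{10}$, so Lemma~\ref{ear} gives its shape. If there is a vertex $u'\in U'$, then $U=\{u\}$, since a second vertex $u''$ gives $(c;u,u'';u',y)$. In that case also $R=\emptyset$, since $r\in R$ gives an $H_{12}$ on $a,b,c$ and the path $yu'ru$.

Suppose that $W=\emptyset$. If $R=\emptyset$, we have (D1) or (D2); in the latter case $\alpha(A)=2$ because $A$ is complete to the edge $yu'$. So let $R\ne\emptyset$, and hence $U'=\emptyset$. The neighbours in $Z$ of a vertex $r\in R$ form a clique, by $(r;z,z';u,c)$. They also form a union of components of $Z$, by the path $z'zruc$. Thus the components of $Z$ are cliques, complete to their neighbourhoods, and these are disjoint. Each such neighbourhood is complete to the rest of $R$, by $(u;c,r';r,z)$. So $G$ is a thin spider whose legs are $C$, $Y$ and the components of $Z$, contrary to assumption.

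Now let $w\in W_b$, without loss of generality. A second vertex $u''\in U$ would be adjacent to $w$, by the table for the dragon using $u''$. Then $a,w,u,u'',y$ induce $H_4$. So $U=\{u\}$. The set $W$ is complete to $U'$, since a non-edge and the dragon induce $H_{14}$. Then $|U'|\le1$ by $H_4$. The set $W$ is a clique. Indeed, a non-edge inside $W_a$ or $W_b$ and the dragon induce $H_{12}$, and a non-edge $w_aw_b$ gives the path $aw_bcw_ab$.

The neighbours of $w$ in $A$ form a clique, by $H_4$ with $u,w,c$. So do its non-neighbours, by $(y;b',b'';w,c)$. Hence $\alpha(A)=2$ and $A=A_0\vee(A_a\cup A_b)$, with $a\in A_a$ and $b\in A_b$. It follows that $w$ is complete to $A_a$ and anticomplete to $A_b$. It is adjacent to each $h\in A_0$, by the path $cwahb$. The same argument applies to all vertices of $W$.

If $R=\emptyset$, we have (D3). Otherwise take $r\in R$. Then $U'=\emptyset$, and $Z=\emptyset$ because an edge $r'z$ gives $(w;c,y;r',z)$. As $W$ is complete to the stable triple $c,y,r$, we have $W=\{w\}$. A non-edge in $R$ would induce $H_4$ with $y,a,w$. This gives (D4).
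\end{proof}

\section{Strategies for Alice}\label{sec:alice}
\subsection{Preparations}
A \emph{position} consists of the graph of uncoloured vertices, each with its \emph{list} of available colours. Colouring a vertex removes it, and removes its colour from the lists of its neighbours. Before each move Bob may delete any vertices. He wins if a list becomes empty. A position is \emph{won} if Alice, who may pass, wins it with Bob to move.

Deleting vertices preserves won positions. A position is won if all its components are, since Alice can reply in the component where Bob moved. It is won if it is \emph{safe}, meaning that each vertex has more colours than neighbours. It stays won if we add colours that occurred in no list: when Bob uses one, Alice regards his vertex as deleted and passes.

A position on a graph $H$ is \emph{plain} if $H$ is $\HH$-free and at least $\omega(H)$ colours belong to all lists.

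\begin{theorem}\label{alice}
Every plain position is won.
\end{theorem}

The proof takes up this section and is by induction. We fix $n$, assume that plain positions with fewer than $n$ vertices are won, and consider only positions with at most $n$ vertices. Once the theorem is proved, the lemmas below hold without this restriction. If Alice is told to play in a set that has become empty, she passes.

A \emph{partner} of $v$ is a vertex $w$, equal or non-adjacent to $v$, such that $\{v,w\}$ meets every maximum clique. This extends the pairing strategies used for cobipartite graphs by \citet{andres09} and \citet{al}.

\begin{lemma}\label{partner}
A vertex $v$ of an $\HH$-free graph $H$ has a partner in each of these cases.
\begin{enumerate}[(a)]
\item The non-neighbours of $v$ form a clique.
\item The non-neighbours of some vertex form a clique module containing $v$.
\item Some cobipartite induced subgraph contains $v$ and all maximum cliques.
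\item $H$ is a thick spider.
\item $H$ is connected and claw-free.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), the class of $v$ in an $\omega(H)$-colouring has at most two vertices and meets all maximum cliques. This also gives (c). For (b), a maximal clique avoiding the given vertex meets the module, and so contains it.

For (d), vertices outside the head are covered by (a) and (b). If the head is non-empty, each leg is a single vertex by $H_6$, and the body is the only maximum clique.

For (e), by Lemma~\ref{nodragon}, (c) and (d), we may assume that $H$ is a thin spider. Its body is a clique, as $H$ is claw-free. By $H_7$, all legs except possibly $S_1$ are single vertices. So all maximum cliques lie in the cobipartite graph $B\cup S_1$ and contain $B_1$. A vertex of $B_1$ is a partner for the other legs.
\end{proof}

\subsection{Three auxiliary strategies}
Let $F$ be a set of colours contained in every list. A subgraph $D$ is \emph{small} if $\omega(D)<|F|$. It is \emph{slack} if it is a clique and each of its vertices has more than $|D|$ colours. Small cliques are slack, and moves inside a slack clique leave it slack.

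\begin{lemma}[one-pole strategy]\label{one}
Consider a position on $\{x\}\cup M$, with arbitrary edges at $x$, in which all lists contain a set $F$ with $|F|\ge2$. Suppose that $M$ is $\HH$-free, claw-free and $2P_3$-free, and that each component of $M$ is small or slack. Then the position is won.
\end{lemma}
\begin{proof}
The hypotheses survive deletions in $M$. Once $x$ is coloured or deleted, each component is plain or safe. So let Bob give a colour $\gamma$ to $v\in M$. If $\gamma\notin F$, Alice passes. Otherwise, if the component of $v$ is complete, she colours $x$ from $F\setminus\{\gamma\}$ and wins. If it is not complete, then $|F|\ge3$ and all other components are slack. She gives $\gamma$ to a partner of $v$ in that component, passing if the partner is $v$. By Lemma~\ref{partner}(e) this is possible, and it restores the hypotheses with $F\setminus\{\gamma\}$.
\end{proof}

\begin{lemma}[two-pole strategy]\label{two}
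Consider a position on an $\HH$-free graph in which all lists contain a set $F$ with $|F|\ge2$. Let $x,x'$ be non-adjacent vertices with list exactly $F$, and let $M$ be the rest. The position is won if the following hold.
\begin{enumerate}[(a)]
\item The vertex $x$ is complete to $M$. All components of $M$ are slack, except that one may be a small ear graph.
\item The set $E$ of non-neighbours of $x'$ in $M$ is empty, or consists of dominating vertices of one small component $D_E$. If another component is an ear graph, then $|D_E|=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Deletions in $M$ preserve the hypotheses. If $x$ or $x'$ is deleted, Lemma~\ref{one} applies. If Bob colours one of them, Alice repeats the colour on the other, leaving plain or safe components. She passes after a colour outside $F$. So let Bob give $\gamma\in F$ to $v\in M$.

If $F=\{\gamma,\delta\}$, there is no ear component and $|E|\le1$. Alice gives $\delta$ to $x'$ if $v\in E$, and to $x$ otherwise. The other pole now has list $\{\delta\}$, and $\delta$ occurs in no other list. As $M$ on its own is safe, she wins.

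Let $|F|\ge3$. Let $D$ be the ear component if there is one, and $D_E$ otherwise. If neither exists, Alice passes. To restore the hypotheses with $F\setminus\{\gamma\}$, it suffices that $\omega(D)$ drops and that $\gamma$ is used on a neighbour of $x'$.
\begin{itemize}
\item If $v\notin D$, she gives $\gamma$ to a dominating vertex of $D$. At least one of the two coloured vertices lies outside $E$.
\item If $v\in D\setminus E$, she gives $\gamma$ to a partner of $v$ in $D$.
\item If $v\in D\cap E$, then $\omega(D)$ has dropped, and she plays $\gamma$ on $M\setminus D$. If that set is empty, the position is already plain.\qedhere
\end{itemize}
\end{proof}

Now consider a position on $P\vee Q$, where each \emph{side} is a possibly empty disjoint union of cliques. A colour is \emph{shared} if it occurs in lists on both sides. For $s\ge0$, a side is \emph{$s$-ample} if each vertex of each component $D$ of that side has at least $|D|+s$ colours.

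\begin{lemma}[race strategy]\label{race}
Such a position is won in each of the following cases.
\begin{enumerate}[(R1)]
\item Both sides are $s$-ample and at most $2s$ colours are shared.
\item One side is $s$-ample. The other consists of at most two cliques of order at most $s$, all of whose vertices have the same list $F$, with $|F|\ge2s$.
\item There are a set $F$ of $2s$ colours, containing all shared colours, and $\gamma\in F$, such that each side is $s$-ample or \emph{defective}. A defective side consists of at most two cliques of order at most $s$. Its lists equal $F$, except that up to $s-1$ vertices of one \emph{exceptional} clique have list $F\setminus\{\gamma\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
All three conditions survive deletions. A move on an ample side keeps it equally ample, and a colour that has been played is no longer shared.

(R1) After an unshared colour, Alice passes. After a shared colour, she plays another shared colour on the opposite side, if one is left. Then (R1) holds with $s-1$.

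(R2) If $|F|=2s$, then (R1) holds. Otherwise she passes after a move on the ample side. After a move on the other side she repeats the colour in its other clique, and (R2) holds with $s-1$.

(R3) After a colour outside $F$, she passes. Let Bob play $\delta\in F$ on $P$. If $\delta\ne\gamma$, she plays $\gamma$ on $Q$ if she can, preferring the exceptional clique. That clique, if there is one, then has at most $s-1$ vertices. Neither $\gamma$ nor $\delta$ is shared, and (R1) holds with $s-1$. If $\delta=\gamma$ and $P$ is $s$-ample, she replies as in (R1), and (R1) holds with $s-1$. If $\delta=\gamma$ and $P$ is defective, she plays $\gamma$ in the other clique of $P$ if she can. Then (R2) holds with $s-1$ and $F\setminus\{\gamma\}$.
\end{proof}

We turn to the induction step of Theorem~\ref{alice}. Let $G$ be $\HH$-free with $n$ vertices. We may assume that $G$ is connected and that every list is $\{1,\dots,k\}$, where $k=\omega(G)$. We may also assume that Bob starts without deleting, and gives 1 to a vertex $v$. If $v$ has a partner, Alice gives it colour 1, or passes if it is $v$. The position is then plain and smaller. So assume that
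\begin{equation}\label{nopartner}
v\text{ has no partner.}
\end{equation}
By Lemmas~\ref{nodragon}, \ref{dragon} and~\ref{partner}, it remains to treat the joins $X\vee M$, the cases (D1)--(D4), and thin spiders.

\subsection{Strategies for Alice on joins and dragon structures}
\paragraph{Joins.} Let $G=X\vee M$ as in Lemma~\ref{nodragon}. Then $M$ is claw-free and $2P_3$-free. If $|X|=1$, Lemma~\ref{one} applies to the initial position. If $|X|\ge3$, then $M$ is stable, and Alice wins by giving 2 to a neighbour of $v$. If $|X|=2$, then $M$ is disconnected, by \eqref{nopartner} and Lemma~\ref{partner}. So $M$ contains no $P_4$ or $C_4$, by $H_9$ and $H_{11}$. Lemmas~\ref{ear} and~\ref{two} apply to the initial position.

\paragraph{(D1) with $|U|\ge2$.} Here $A$ is stable by $H_4$. If $k=2$, then $|C|=|Y|=1$. Pair the sets $C,Y$ and the sets $U,A$. Alice plays 2 in the set paired with that of $v$. All remaining colours are forced, and they form a proper colouring.

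If $k\ge3$, assume by symmetry that $|C|=k-1$, so that $|U|=2$. If $|Y|<|C|$, all vertices have partners. Hence $|Y|=|C|$ and $|A|=2$. Vertices of $C$ and $Y$ are partners of each other, so by symmetry $v\in U$. Alice gives 1 to the other vertex of $U$. Now $C$ is safe, and Lemma~\ref{two} applies to $A\vee Y$ with the poles in $A$.

\paragraph{(D1) with $U=\{u\}$.} If $Y=\{y\}$, apply Lemma~\ref{two} to the initial position, with $x=u$, $x'=y$ and $E=C$. Condition (b) holds by $H_{13}$.

So let $q=|Y|\ge2$, which makes $A$ cobipartite. We fix $q$. Alice keeps $C$ slack and maintains a set $F$ of at least $\omega(A)+q$ colours common to all lists. She passes after colours outside $F$. She answers a colour of $F$ on $A$ by repeating it on a partner within $A$, and drops it from $F$. If Bob colours $u$ or a vertex of $Y$, she repeats the colour on $Y$ or on $u$, respectively. Then $C$ is safe and $A\vee Y$ is plain. The same holds if $u$ is deleted.

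If instead Bob plays a colour of $F$ on $C$, she gives another colour $\delta\in F$ to $u$, and $C$ is safe. She continues to answer on $A$ as before, with the at least $\omega(A)+q-1$ common colours in $F\setminus\{\delta\}$. Consider Bob's first move on $Y$. If it does not use one of these colours, $A\vee Y$ becomes plain. Otherwise she plays $\delta$ on $Y$. Then at most $q-2$ vertices of $Y$ remain, and $A\vee Y$ is again plain.

\paragraph{(D2).} If $U'=\{u'\}$, apply Lemma~\ref{two} to the initial position, with $x=u'$, $x'=u$ and $E=Y$. If $|U'|\ge2$, then $H_4$ forces $|U'|=2$, $|C|=1$ and $A=2K_1$. All maximum cliques lie in the cobipartite graph $Y\vee A\vee U'$ and contain $Y$. So every vertex has a partner.

\paragraph{(D3).} By Lemma~\ref{partner}(a) and (b), either $v\in C$ and $A_0=\emptyset$, or $v\in A_a$ and $W_a=\emptyset$. Note that $|A_b|\ge2$ implies $|C|=1$. Otherwise $H_7$ appears, with central triangle meeting $W_b$, $Y$ and $A_a$. We claim that
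\begin{equation}\label{shape}
|C|=|Y|=1\quad\text{and}\quad A_0=W_a=U'=\emptyset.
\end{equation}

Suppose that $v\in C$. If $|Y\cup U'|\ge2$, every maximum clique avoiding $C$ contains $Y$, contrary to \eqref{nopartner}. So $|Y|=1$ and $U'=\emptyset$. Since $k\ge|W|+2$, a maximum clique avoiding $C$ contains $A_a$ or $A_b$. Both kinds occur, by \eqref{nopartner}. Hence
\[
|A_a|+|W_b|=|A_b|+|W_a|=k-1>|W|.
\]
So $|A_b|\ge2$ and $|C|=1$. If $W_a\ne\emptyset$, then also $|A_a|\ge2$, and $H_7$ appears with central triangle meeting $W_a$, $W_b$ and $C$. This proves \eqref{shape}.

Suppose that $v\in A_a$. By \eqref{nopartner}, one maximum clique contains $A_b$ and another contains $C$. In the first, $A_b$ can be replaced by $A_a\cup W$, so $|A_b|\ge2$ and $|C|=1$. The second then has order $|W|+2$. Comparing it with the clique $A_a\cup W\cup A_0\cup Y\cup U'$ gives \eqref{shape}.

Alice now plays 1 on whichever of $C,A_a$ does not contain $v$. Lemma~\ref{two} applies, with $u$ and the vertex of $Y$ as poles and two slack cliques.

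\paragraph{(D4).} We have $G-C=A_0\vee P\vee Q$. Here $P$ is the disjoint union of the cliques $A_a\cup\{w\}$ and $A_b$, and $Q$ is that of $R\cup\{u\}$ and $Y$. The only neighbours of $C$ are $u,w$.

If $|C|\ge2$, then $|A_b|=|Y|=1$ by $H_7$, using central triangles $wya$ and $uar$ with $y\in Y$, $a\in A_a$, $r\in R$. Only $C\cup\{u,w\}$ and $A_0\cup A_a\cup R\cup\{u,w\}$ can be maximum cliques, and every vertex has a partner.

So $|C|=1$, and all maximum cliques lie in the cobipartite graph $G-C$. By \eqref{nopartner}, we have $C=\{v\}$, $A_0=\emptyset$, $P=2K_p$ and $Q=2K_q$, with $p,q\ge2$. If $p=q$, Alice passes and (R3) holds. If, say, $p<q$, she plays 1 on $R$, and (R2) holds with $s=p$.

\subsection{Strategies for Alice on thin spiders}
Each part is complete to an edge, so $\alpha(B)\le2$. By $H_7$, we may assume that $S_j=\{s_j\}$ for all $j\ge2$. A leg with one vertex lies in no maximum clique. By $H_4$, for $j\ge1$,
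\begin{equation}\label{stable}
B_j\text{ is stable if some other part is not a clique.}
\end{equation}
Put $B'=B\setminus B_1$.

\paragraph{Case 1: $|S_1|=1$.} All maximum cliques lie in $B$. By \eqref{nopartner}, $v$ is in a leg $S_j$, and no non-empty part other than $B_j$ is a clique. So $B\setminus B_j$ contains a $C_4$. By \eqref{stable} and $H_{11}$, the part $B_j$ is a single vertex. Alice gives it colour 2 and obtains a plain position.

\paragraph{Case 2: $|S_1|\ge2$ and $B'$ is not a clique.} By $H_6$, the set $B'\setminus B_j$ is a clique for each $j\ge2$. Hence $m=2$, the head is a non-empty clique, and $B_2$ is not a clique. By \eqref{stable}, $B_1$ is stable. If it is a single vertex, Lemma~\ref{one} applies to the initial position with this vertex as pole.

Otherwise $B_1$ and $B_2$ are both stable pairs. The two vertices of $B_1$ are partners, as are the vertices of $S_1$ and those of $B_0$. So $v\in B_2$ or $v=s_2$. Alice plays 1 on $B_2$ or on $B_0$, respectively. Apart from a possibly isolated $s_2$, the position satisfies Lemma~\ref{two} with the poles in $B_1$.

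\paragraph{Case 3: $|S_1|\ge2$ and $B'$ is a clique.} All maximum cliques lie in the cobipartite graph $P\vee Q$, where $P=B_1$ and $Q=S_1\cup B'$. So we may assume $v=s_2$. By \eqref{nopartner}, $P$ has no dominating vertex. By \eqref{stable}, $B_j=\{u_j\}$ for $j\ge2$. Moreover, $P$ contains no $P_4$ or $C_4$, by $H_8$ and $H_{10}$. So $P$ is a disjoint union of two cliques. Using \eqref{nopartner} again, $P=2K_p$ and $Q=2K_q$ with $q\ge2$. Let $\ell=m-1\le q$ be the number of pendant vertices. Since $G$ is $H_{15}$-free, $p=1$ or $\ell\le2$.

A pendant vertex is \emph{live} while it and its neighbour are both in the position. Isolated vertices are safe here and are ignored.

\emph{Case 3.1: $p=1$.} Alice plays 1 on $B'$, on a vertex with a live pendant vertex if possible. She then maintains the following conditions. The vertices of $P$ have a list $F$ that is contained in all lists, $S_1$ is slack, $|B'|<|F|$, and at most $|F|-2$ pendant vertices are live.

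If none is live, she wins by Lemma~\ref{two}, by Lemma~\ref{one} or by safety, according to the size of $P$. Otherwise $|F|\ge3$. She passes after colours outside $F$. She repeats a colour played on $P$ on the other vertex of $P$, which leaves safe or plain components. To any other move with $\gamma\in F$ she replies with $\gamma$ as follows.
\begin{itemize}
\item After a move on $S_1$, she colours the neighbour of a live pendant vertex.
\item After a move on $B'$, she colours a live pendant vertex, if one remains.
\item After a move on a live pendant vertex, she plays on $B'$ if possible, and otherwise on $S_1$. If neither is possible, the position is plain.
\end{itemize}
Each reply restores the conditions with $F\setminus\{\gamma\}$. From now on $\ell\le2$.

\emph{Case 3.2: $p<q$.} Alice plays 1 on $B'$, choosing $u_3$ if it exists. Then (R2) holds with $s=p$.

\emph{Case 3.3: $p>q$.} Alice plays 1 on $P$. Then $P\vee Q$ satisfies (R2), with $P$ ample, $s=q$ and $F=\{2,\dots,k\}$. So assume that $s_3$ exists and is live. She answers moves on $Q$ by repeating the colour in its other clique. This preserves (R2), keeps $F$ inside the lists of $P$, and makes $|F|>2s$. Consider Bob's first move elsewhere.

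Suppose that he plays on $P$. If (R2) still holds, she gives 1 to $s_3$. Otherwise $|F|$ was $2s$ and he used a colour of $F$. She colours $u_3$, and (R1) holds with $s-1$.

Suppose that he gives $\gamma$ to $s_3$. If $\gamma\notin F$, she passes. If $\gamma\in F$ and $|F|>2s$, she plays $\gamma$ on $P$ and obtains (R2); if $P$ is empty, the position is safe. If $\gamma\in F$ and $|F|=2s$, then $s=q\ge2$. She passes, and (R3) holds.

\emph{Case 3.4: $p=q>\ell$.} Alice gives 1 to $s_3$ if it exists, and otherwise passes. Then (R3) holds.

\emph{Case 3.5: $p=q=\ell=2$.} Alice gives 2 to $s_3$. Now $u_2$ has list $\{2,3,4\}$, $u_3$ has list $\{1,3,4\}$, and all other lists are full. If Bob deletes $u_2$ or $u_3$, then (R3) holds. If he deletes all of $P$, the position is safe. Up to symmetry, he has four other options.
\begin{itemize}
\item He plays 1 or 3 on $P$. She gives 2 to $u_2$, and (R1) holds with $s=1$.
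\item He gives 3 to $u_2$. She plays 2 on $P$, and (R1) holds with $s=1$.
\item He plays 2 on $Q$. She repeats it in the other clique, and the position is plain.
\item He plays 3 on $S_1$. She plays 4 on $P$.
\end{itemize}
In the last case $P$ is 1-ample and only $1,2$ are shared. The lists of $u_2$, $u_3$ and the remaining vertex $y$ of $S_1$ are $\{2,3\}$, $\{1,3\}$ and $\{1,2\}$. Deleting $u_2$ or $u_3$ gives (R1) with $s=1$, and deleting all of $P$ gives a safe position. Alice passes after colour 4. Up to symmetry, every other move belongs to one of the pairs
\[
\{1\text{ on }P,\ 2\text{ on }u_2\},\qquad\{3\text{ on }u_2,\ 1\text{ on }y\}.
\]
She makes the other move of the pair, using $u_3$ in place of $y$ if $y$ has been deleted. Then (R1) holds with $s=0$.

This completes the proofs of Theorems~\ref{alice} and~\ref{main}.\qed

\section{The game $g_{A,A}$}\label{sec:aa}
We first exclude finitely many graphs. Among those that remain, we show that a minimal $g_{A,A}$-imperfect graph has no complicated cobipartite subgraph. Finally we show that the graphs without such a subgraph are well-quasi-ordered.

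\subsection{Some forbidden induced subgraphs}
Start with a triangle $x_1x_2x_3$ joined to a stable pair $b,b'$. Define $J_0,\dots,J_3$ by adding pairwise anticomplete cliques, again called legs, each complete to the stated set and with no other neighbours:
\[
\begin{array}{ll}
J_0:\ K_2\text{ on }\{x_1,x_2\},\ K_1\text{ on }\{x_1,x_3\};&J_1:\ K_2\text{ on }\{x_1,x_2\},\ K_1\text{ on }\{x_3\};\\
J_2:\ K_1\text{ on }\{x_1,x_2\},\ K_3\text{ on }\{x_3\};&J_3:\ K_2\text{ on }\{x_1\},\ K_2\text{ on }\{x_2\},\ K_1\text{ on }\{x_3\}.
\end{array}
\]
Note that $J_0=K_1\vee H_6$. Let $\JJ$ consist of $J_1,J_2,J_3$, the $H_i$ with $i\notin\{4,\dots,7\}$, and the graphs $H_i\cup H_j$ and $K_1\vee H_i$ with $i,j\in\{4,\dots,7\}$. Let $\GG$ be the class of $\JJ$-free graphs without odd antiholes.

\begin{lemma}\label{J}
Bob wins $g_{A,A}$ on each $H\in\JJ$ with $\omega(H)$ colours.
\end{lemma}
\begin{proof}
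Theorem~\ref{bob} covers the $H_i$. It also covers the unions, where Bob plays in a component that Alice did not start in. The other graphs have clique number four. If Alice starts at the added vertex of $K_1\vee H_i$, Theorem~\ref{bob} applies again.

On $K_1\vee H_4$, Bob puts two colours on the stable triple. Alice can colour at most two other vertices before he does so.

On $K_1\vee H_5=K_2\vee2P_3$, Alice cannot start at an end of a path. If she passes, Bob colours an end and forces her to repeat the colour on the other end. So we may assume that he is to move, one path carries only colour 1, and all else is uncoloured. He gives 2 to an end of the other path, forcing 2 on its other end, and then gives 3 to its middle.

On $K_1\vee H_7$, let $x$ be the added vertex, $x_1x_2y$ the central triangle, and $S_i$ the edge attached at $x_i$. Each of $S_2\cup\{x_1,y\}$ and $S_1\cup\{x_2,y\}$ may receive only two colours. If Alice starts in one of these sets, Bob puts a second colour on it. She cannot then prevent a third. If she passes, he colours $y$. If she replies on $x$, Observation~\ref{trap}(a) applies. If she replies on $x_1$, he puts a third colour on $S_2$. If she passes or replies on $S_1$, he colours $x_1$, and she cannot prevent a third colour on $S_2$. Other replies are symmetric.

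On $J_0,\dots,J_3$, the vertices $b,b'$ need the same colour. While at most one $x_i$ is coloured, Alice loses by playing first on this pair. Also, Bob can then \emph{spend} any colour unused on the triangle: he gives it to $b$ and forces her to give it to $b'$.

Suppose that Alice starts on some $x_i$. Bob spends a colour, which leaves two colours for the rest of the triangle. Either its two vertices have a common neighbour in a leg, to which he gives one of these colours, or Observation~\ref{trap}(a) applies.

Suppose that she plays 1 on a leg of $J_0$, $J_1$ or $J_2$. Bob spends 4 and plays 1 on the other leg. Only two colours remain for the triangle.

On $J_3$, after a pass or colour 1 on a leg, he spends 4 and gives 3 to $x_3$. This is the position of Observation~\ref{trap}(b), or the one after his first move in part (a).

On $J_0$ and $J_1$, after a pass, he also spends 4 and gives 3 to $x_3$. Alice cannot stop him from playing 1 or 2 on the leg $K_2$.

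On $J_2$, after a pass, he plays 1 on the leg $K_3$. If she replies on some $x_i$, he spends 1 if it is unused on the triangle, and another colour otherwise. He then wins as if she had started on $x_i$. If she gives $\gamma$ to the leg $K_1$, he spends a colour other than $1,\gamma$ and makes sure that $\gamma$ occurs on the leg $K_3$. Otherwise he spends 4 and gives 1 to the leg $K_1$.
\end{proof}

\subsection{Rich subgraphs}
Call a graph \emph{rich} if its complement is connected and bipartite and has at least 63 distinct vertex neighbourhoods. A rich graph contains a triangle and a $P_4$.

\begin{lemma}\label{module}
If $G\in\GG$ contains a rich graph, then it has a rich module.
\end{lemma}
\begin{proof}
All adjacencies in this proof refer to $\overline G$. This graph contains no odd hole, house ($\overline{P_5}$), complement of a chair, or $K_3\cup3K_1$. Extend the given vertex set to a maximal set $B$ that is connected and bipartite. Then $G[B]$ is rich. Suppose that some $v\notin B$ has a neighbourhood $S$ in $B$ with $\emptyset\ne S\ne B$. By maximality and the absence of odd holes, $S$ has an edge.

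Let $D$ be a component of $S$ with an edge, and let $w\in B\setminus S$ have a neighbour $p\in D$. Such a $w$ exists as $B$ is connected. If $pqp'$ is a path in $D$, then $w$ is adjacent to $p'$. Otherwise $v,p,q,p',w$ induce the complement of a chair. So $w$ is complete to one side of $D$. If $p,p'\in S$ are neighbours of $w$, they have the same neighbours in $S$. Otherwise the cycle $vpwp'$ extends to a house. Hence $D$ is complete bipartite, $w$ has no neighbour in $S\setminus D$, and $D$ accounts for just two neighbourhoods in $B$.

Fix one such $D$. Divide $B\setminus S$ into the set $N$ of neighbours of $D$ and the rest $L$. As $L$ is bipartite and anticomplete to a triangle, $|L|\le4$. The set $N$ is stable, since an edge in it forms a house with $v$ and an edge of $D$. So $N$ accounts for at most $2\cdot2^4$ neighbourhoods, and the isolated vertices of $S$ for at most $2^4$. Each other component of $S$ with an edge has its own neighbour in $L$, so there are at most four of them. In total there are at most $4+32+16+10=62$ neighbourhoods, a contradiction.
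\end{proof}

\begin{proposition}\label{rich}
If $G\in\GG$ is connected and contains a rich graph, then Alice wins $g_{A,A}$ on $G$ with any $k\ge\omega(G)$ colours.
\end{proposition}
\begin{proof}
Every neighbourhood in $G$ is $\HH$-free. So if $G$ has a dominating vertex, Alice colours it and wins by Theorem~\ref{main}. She also wins if $G$ is cobipartite, since $G$ is then $\HH$-free. Assume that neither holds.

Let $B$ be a rich module, $N$ the set of its neighbours and $O$ the rest. As $B$ has a triangle, $\alpha(N)\le2$. So $B\cup N$ is cobipartite and $O\ne\emptyset$. Let $K$ be the set of vertices of $N$ with a neighbour in $O$. By $H_8$ and $H_9$, each of them is dominating in $B\cup N$. Put $R=(B\cup N)\setminus K$. No vertex of $K$ distinguishes the ends of an edge of $O$, as this gives a chair with a non-edge of $B$. Thus each component of $O$ is complete to its neighbourhood in $K$. We call this its \emph{trace}. A trace has one or two vertices, by connectivity and $K_1\vee H_4$. No vertex lies in all traces, so $|K|\ge2$. Since $G$ is chair-free, we have the following.
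\begin{itemize}
\item[$(*)$] If $x,x'\in K$ and some vertex of $O$ is adjacent to $x'$ but not $x$, then the vertices of $O$ adjacent to $x$ but not $x'$ form a clique.
\end{itemize}

Suppose that $K=\{x_1,x_2\}$. Each $\{x_i\}$ is the trace of exactly one component $S_i$, a clique. The common neighbourhood $M$ of $x_1,x_2$ is $\HH$-free. It is claw-free and $2P_3$-free, by $K_1\vee H_4$ and $K_1\vee H_5$. Alice colours $x_1$. Then $S_1$ is safe, and Lemma~\ref{one} applies to the pole $x_2$ and $M\cup S_2$.

Now let $|K|\ge3$. Suppose that some $x\in K$ has non-adjacent neighbours $o,o'\in O$. Take $o''\in O$ not adjacent to $x$, and a neighbour $x'\in K$ of $o''$. By $(*)$, we may assume that $o$ has trace $\{x,x'\}$. Let $x''$ be any third vertex of $K$. It has a neighbour in $O$ that misses $x$ or $x'$. If it misses $x$, then $(*)$ makes $x''$ adjacent to $o'$. If it misses $x'$, then $(*)$ makes $x''$ adjacent to $o''$. Each conclusion gives the premise of the other, so both hold. Hence $|K|=3$ and all three pairs are traces. By $(*)$ and $J_0$, the set $O$ consists of just $o,o',o''$. Call this the \emph{thick case}. Otherwise the components of $O$ are cliques whose traces partition $K$; this is the \emph{thin case}. In both cases the vertices of $O$ have degree less than $k$, so they can always be coloured.

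In what follows the sets refer to uncoloured vertices, and $F$ is the set of colours available throughout $K\cup R$. A vertex of $O$ is \emph{live} if it has a neighbour in $K$. Alice keeps $|F|\ge|K|+\omega(R)$, with only colours of $F$ available on $K$. She passes after colours outside $F$ and after moves on non-live vertices of $O$. She answers other moves on $R$ by repeating the colour on a partner within $R$.

She wins once the live vertices have pairwise disjoint neighbourhoods in $K$, none equal to $K$, with Bob to move. Indeed, after a move on a live vertex she repeats the colour on one of its non-neighbours in $K$. After a move on $K$, at most one live vertex is complete to the rest of $K$. It is not adjacent to Bob's vertex, and she repeats his colour on it. Both replies preserve all the conditions. It remains to reach such a position.

In the thick case she starts by passing. Pair each vertex of $K$ with its non-neighbour in $O$. At Bob's first move on $K\cup O$ with a colour of $F$, she repeats the colour within the pair, if its other vertex is uncoloured. This suffices.

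In the thin case, components with a trace of size two are single vertices, by $J_1$. If all components are single vertices, she passes. Otherwise take a larger component $S$, with trace $\{x\}$. If $O$ has at least three components, the others are single vertices by $J_3$, and she colours $x$. If it has two, the other is a vertex $o$ with trace $K\setminus\{x\}$, and $|S|=2$ by $J_2$. She then plays as in the thick case, pairing $x$ with $o$, and the set $S$ with the set $K\setminus\{x\}$.
\end{proof}

\begin{corollary}\label{norich}
No minimal $g_{A,A}$-imperfect graph $G\in\GG$ contains a rich graph.
\end{corollary}
\begin{proof}
Suppose that a component $G_1$ does, and let $k=\omega(G)$. At most one component of $G$ is not $\HH$-free. If $G_1$ is that component, Alice starts in it by Proposition~\ref{rich}, and replies elsewhere by Theorem~\ref{main}. Otherwise replace $G_1$ by one of its maximum cliques. By minimality, Alice wins on this graph with $k$ colours. Treating her moves in the clique as passes, she wins on $G-G_1$. She replies in $G_1$ by Theorem~\ref{main}. In both cases she wins on $G$, a contradiction.
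\end{proof}

\subsection{Prime graphs}
A graph is \emph{prime} if its only modules with at least two vertices are the whole vertex set. A thin spider is \emph{simple} if each part and each leg has at most one vertex. The \emph{net} is the headless simple spider with three legs.

\begin{lemma}\label{net}
A prime graph that contains a net, but no chair or $P_5$, is a simple thin spider.
\end{lemma}
\begin{proof}
Take an induced headless simple spider with body $x_1,\dots,x_m$ and legs $s_1,\dots,s_m$, where $m\ge3$ is maximum. Let $v$ lie outside it. Suppose that $v$ is adjacent to $s_1,s_2$ but not $s_3$. Then we find the chair $(v;s_1,s_2;x_3,s_3)$, or one of the paths $s_2vx_1x_3s_3$ and $vs_1x_1x_3s_3$. So $v$ is adjacent to no leg, one leg or all legs. If it is adjacent to neither $s_i$ nor $s_j$, it does not distinguish $x_i,x_j$, by the chair $(x_i;v,s_i;x_j,s_j)$. Using also $(v;s_2,s_3;s_1,x_1)$ and the path $vs_1x_1x_2s_2$, we obtain five types. The vertex $v$ is
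\begin{enumerate}[(1)]
\item complete to the spider;
\item anticomplete to it;
\item adjacent exactly to the body;
\item adjacent to the same vertices as some $x_i$, disregarding $x_i$ itself; or
\item adjacent exactly to $x_i$ and $s_i$ for some $i$.
\end{enumerate}
The type can be read off without using $x_1$. Hence $x_1$ and the vertices that can replace it form a module. So type (4) occurs for no such spider. The type can now be read off without $s_1$, and the same argument excludes type (5). Types (2) and (3) are anticomplete, by the choice of $m$. Types (1) and (3) are complete, by the chair $(v;s_2,s_3;x_1,r)$. So the spider and the vertices of type (3) form a module, and hence the whole graph. The vertices of type (3) then form a module, so there is at most one.
\end{proof}

We need two known results. A \emph{chain} of length $n$ is a sequence $v_0,\dots,v_n$ of distinct vertices in which each $v_{i-1}$ is the only neighbour, or the only non-neighbour, of $v_i$ among its predecessors. The \emph{half-graph} of height $n$ has vertices $a_i,b_i$ for $1\le i\le n$ and edges $a_ib_j$ for $i\ge j$. Making the $b_j$ a clique gives the \emph{half split graph}.

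\begin{theorem}[\citealp{ckos}]\label{ckos}
For every $n\ge3$, each sufficiently large prime graph contains one of the following graphs or its complement: $K_{1,n}$ with every edge subdivided once; the line graph of $K_{2,n}$; the headless simple thin spider with $n$ legs; the half-graph of height $n$; one of two graphs obtained by adding a vertex to the half split graph of height $n$; a prime graph induced by a chain of length $n$.
\end{theorem}

A class is \emph{labelled well-quasi-ordered} if, for vertex labels from any well-quasi-order, it has no infinite antichain under induced embeddings that do not decrease labels.

\begin{theorem}[\citealp{atminas}]\label{wqo}
A hereditary class is labelled well-quasi-ordered if and only if its set of prime graphs is.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{aa}]
Let $\GG_0$ be the hereditary class of graphs in $\GG$ that contain no rich graph. We claim that each sufficiently large prime graph in $\GG_0$ contains a net. Apply Theorem~\ref{ckos} with $n$ large.

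The subdivided star, the half-graph and the complement of the line graph of $K_{2,n}$ each contain a chair or $P_5$. Their complements are rich. The half split graph, its complement and the complement of the spider contain $K_3\vee3K_1=K_1\vee H_4$.

The complement of a chain is a chain, so only chains remain. Call $v_i$ \emph{sparse} or \emph{dense} according to whether $v_{i-1}$ is its only earlier neighbour or its only earlier non-neighbour. Any 63 consecutive sparse vertices induce a path, which contains $P_5$. Any 63 consecutive dense vertices induce a rich graph. Without such runs, we can choose three sparse vertices followed by three dense ones, no two consecutive. They induce $K_3\vee3K_1$. This proves the claim.

By Lemma~\ref{net}, all but finitely many prime graphs in $\GG_0$ are simple thin spiders. A labelled simple spider is described by a sequence of pairs of labels and at most one further label. So these spiders are labelled well-quasi-ordered by the lemma of \citet{higman}. By Theorem~\ref{wqo}, $\GG_0$ has no infinite antichain.

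The minimal $g_{A,A}$-imperfect graphs form an antichain. By Lemma~\ref{J}, those outside $\GG$ are odd antiholes or members of the finite set $\JJ$. By Corollary~\ref{norich}, all others lie in $\GG_0$. The theorem follows.
\end{proof}

\section{Complexity results}\label{sec:complexity}
\begin{proof}[Proof of Corollary~\ref{rec}]
By Theorems~\ref{main} and~\ref{aa}, each of the two classes consists of the perfect graphs that avoid a fixed finite set of induced subgraphs. Perfect graphs can be recognised in polynomial time \citep{berge,spgt}. Each graph of the finite set can be searched for by brute force.
\end{proof}

\section{Further work}\label{sec:further}
Five of the six classes now have explicit lists of forbidden induced subgraphs. For $g_{A,A}$, our proof gives neither the list nor a bound on the order of its members. Corollary~\ref{rec} is accordingly only an existence statement for that game.

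\begin{problem}
List the minimal $g_{A,A}$-imperfect graphs that are not odd antiholes.
\end{problem}

Lemmas~\ref{nodragon} and~\ref{dragon} give shapes that cover all connected $g_{B,A}$-perfect graphs, but not every graph of these shapes is $\HH$-free. Refining them to an exact description might yield a recognition algorithm as fast as the quadratic one of \citet{al} for $g_B$.

\end{document}
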